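# The Yang–Mills basis for gauge invariant $N$-point expressions in a fixed spacetime dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In arXiv:1310.5942 Barreiro and Medina found, for $N\le7$, that the gauge invariant $N$-gluon expressions without $(\zeta\cdot k)^N$ terms are spanned by $(N-3)!$ Yang–Mills subamplitudes. They set aside the identities that hold in a specific spacetime dimension $D$. We prove the statement in every fixed dimension, for all $4\le N\le D$, allowing Gram identities and Levi-Civita tensors. We need only a weaker hypothesis: that the expression vanishes on mutually orthogonal polarizations. We also show that the statement fails at $N=D+2$, and that in four dimensions it fails for every $N\ge5$. The first multiplicity at which it fails is therefore $D+1$ or $D+2$. The dimension-independent statement for arbitrary $N$ is a special case.

## 1 Introduction

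The polarization dependence of massless open superstring tree amplitudes is already present in field theory. Mafra, Schlotterer and Stieberger [1] showed that

$$A(1,\dots,N)=\sum_{\sigma\in S_{N-3}}F^{\sigma}(\alpha')\,A_{YM}(1,2_\sigma,\dots,(N-2)_\sigma,N-1,N),\tag{1.1}$$

where the $F^\sigma$ depend only on $\alpha'$ and the Mandelstam variables. The subamplitudes on the right form the basis of Bern, Carrasco and Johansson [2], which we denote by $\mathcal B_N$.

Barreiro and Medina [3] traced (1.1) to two properties of the gluon amplitude: on-shell gauge invariance and the absence of $(\zeta\cdot k)^N$ terms [4]. Solving the resulting linear systems for $N\le7$, they found that $\mathcal B_N$ is a basis of the solutions. Boels and Medina [5] confirmed the dimension $(N-3)!$ numerically at $N=8$ and conjectured it for all $N$. Arkani-Hamed, Rodina and Trnka [6] and Rodina [7] proved related uniqueness theorems at all multiplicities, under assumptions on the poles.

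These results treat the scalar products as independent, apart from the on-shell conditions and momentum conservation. In a given dimension they are not independent. For $N\le D$, the parts of the polarizations orthogonal to the momenta have only $D-N+1$ components, so Gram identities enter as soon as $3N\ge2D+4$. For the superstring this happens at $N=8$. The Levi-Civita tensor supplies further structures. Both effects might produce new solutions, and the dependence on $D$ was raised but left open in [3, 5].

This work has two aims. The first is to prove that no new solutions appear for $N\le D$. The second is to show that this range is optimal in four dimensions, and can be extended by at most one leg in any higher dimension.

Our method is to evaluate the expressions on orthonormal sets of polarizations, so that no ansatz is needed. Three ingredients have precedents. Induction by soft limits, and the absence of solutions without momentum conservation, appear in the dimension-independent setting of [6, 7]. Turning two gluons into scalars by aligning their polarizations with an extra direction is standard dimensional reduction, and underlies the operators of [8].

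Section 2 reviews the problem and states the results. Section 3 develops the tools, and section 4 treats momenta that are not conserved. Section 5 finds the basis for $N\le D$, and section 6 constructs additional solutions for larger $N$. Section 7 returns to the disk amplitude and section 8 summarizes. A four-dimensional calculation is left to the appendix.

## 2 Review of the kinematical problem

### 2.1 The space $\mathcal V_N^{(D)}$

We work in $E=\mathbb C^D$ with its nondegenerate scalar product. Gluon $j$ has a null momentum $k_j\neq0$ and a polarization $\zeta_j\in k_j^\perp$. A *form* is a multilinear function of the polarizations, at fixed momenta. It is *gauge invariant* if it vanishes whenever some $\zeta_j$ equals $k_j$.

Let $\mathcal V_N^{(D)}$ be the space of gauge invariant forms that can be written as

$$T=\sum_{i<j}(\zeta_i\cdot\zeta_j)\,T_{ij},\tag{2.1}$$

where $T_{ij}$ is any form in the other polarizations. Both requirements are identities between functions of $D$-dimensional vectors, so all Gram and Schouten identities may be used to satisfy them. For $D\ge2N-1$ there are no Gram identities, and the forms built from scalar products make up the space studied in [3].

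A Yang–Mills tree diagram has at most $N-2$ momenta in its numerator. Hence $\mathcal B_N\subset\mathcal V_N^{(D)}$.

The space $\mathcal V_N^{(D)}$ depends only on the null lines $\mathbb Ck_j$. Momentum conservation says that these lines satisfy a linear relation with nonzero coefficients, which can be absorbed by rescaling.

"Generic" will mean outside a proper algebraic subset of the irreducible family under discussion. For $4\le N\le D+1$, generic conserved momenta are given by $N$ generic null lines in a nondegenerate subspace of dimension $N-1$. By Witt's theorem they are fixed, up to $O(D)$, by their Mandelstam variables. The exceptional kinematics thus lie on a hypersurface in the space of these variables. For $N>D+1$ we take $N$ generic null lines in $E$ and a generic relation among them.

### 2.2 Statement of the results

**Theorem 1.** *Let $4\le N\le D$, with generic conserved momenta. Every gauge invariant form that vanishes whenever $\zeta_i\cdot\zeta_j=\delta_{ij}$ is a unique linear combination of the elements of $\mathcal B_N$. In particular, $\mathcal B_N$ is a basis of $\mathcal V_N^{(D)}$.*

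Neither Lorentz invariance nor parity is assumed. Both are consequences.

**Theorem 2.** *For generic conserved momenta:*

*(a) $\mathcal B_N$ is linearly independent for $4\le N\le D+1$.*

*(b) If $D\ge5$ and $N=D+2$, then $\dim\mathcal V_N^{(D)}\ge(2N-9)(N-4)!>(N-3)!$.*

*(c) $\dim\mathcal V_5^{(4)}\ge19$, and $\mathcal B_N$ is not a basis of $\mathcal V_N^{(4)}$ for any $N\ge5$.*

## 3 Orthonormal polarizations

### 3.1 Frames

For the inductions we allow any finite set $L$ of legs, with momenta that need not be conserved. One leg may be *free*: its momentum is nonzero but need not be null, and gauge invariance is not imposed on it. All other legs are gluons.

A *frame* is a set of vectors $z_j\in k_j^\perp$, $j\in L$, with $z_i\cdot z_j=\delta_{ij}$. We call it *regular* if the bivectors $k_j\wedge z_j$ are linearly independent.

Every tangent vector to the manifold of orthonormal sets has the form $\delta z_j=\omega z_j$ with $\omega\in so(E)$. Regularity therefore says that the functions $k_j\cdot z_j$ have independent differentials. It follows that the regular frames form a smooth variety, and that a regular frame can be continued when the momenta are varied slightly. A subset of a regular frame is regular.

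Let $W(L;E)$ be the space of forms that are gauge invariant in the gluons and vanish on all regular frames. Every form considered in Theorem 1 belongs to $W$.

**Lemma 1.** *If the momenta tend to nonzero vectors $k^0$, every limit of elements of $W$ belongs to $W$ at $k^0$. In an irreducible family, the generic dimension of $W$ is at most its dimension at any given member.*

*Proof.* A regular frame at $k^0$ is a limit of regular frames at the nearby momenta. This gives the first claim.

By Chevalley's theorem, $\dim W$ is constant on a dense Zariski open subset of the family. Approach $k^0$ by a sequence in that subset. By compactness of the Grassmannian, a subsequence of the spaces $W$ converges to a space $W_0$ of the same dimension. The first claim puts $W_0$ inside $W$ at $k^0$. ∎

We call such a $W_0$ a *limit space*. It also inherits every closed condition that holds along the sequence.

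### 3.2 Expansion along a direction orthogonal to the momenta

Suppose that all momenta lie in $P=e^\perp$, where $e^2=1$. For $S\subset L$, let $T^S$ be the form obtained by setting $\zeta_j=e$ for $j\in S$ and restricting the other polarizations to $P$. Writing $\zeta^P$ for the projection onto $P$, we have

$$T=\sum_{S\subset L}\Big(\prod_{j\in S}e\cdot\zeta_j\Big)\,T^S(\zeta^P).\tag{3.1}$$

Each $T^S$ is gauge invariant in the gluons outside $S$. We abbreviate $T^{\{b\}}$ and $T^{\{b,j\}}$ by $T^b$ and $T^{bj}$.

**Lemma 2.** *Let $T\in W(L;E)$ and $b\in L$. Let $z$ be a regular frame for $L\setminus b$ in $P$, let $\xi\in P\cap k_b^\perp$, and put $\gamma_j=\xi\cdot z_j$. Then*

$$T^b(z)=0,\qquad T^\emptyset(\xi,z)=\sum_{j\ne b}\gamma_j\,T^{bj}(z).\tag{3.2}$$

*If $r\ge1$ and $T^S=0$ for all $|S|<r$, then also*

$$p(\gamma):=\sum_{S\ni b,\ |S|=r}T^S(z)\prod_{j\in S\setminus b}\gamma_j=0.\tag{3.3}$$

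*Proof.* Adjoining $z_b=e$ to $z$ gives a regular frame, because $k_b\wedge e\notin\Lambda^2P$. The infinitesimal rotation

$$\delta z_b=\xi,\qquad \delta z_j=-\gamma_je$$

preserves all transversality conditions. By smoothness it is tangent to a curve of regular frames,

$$\zeta_b=e+t\xi+O(t^2),\qquad \zeta_j=z_j-t\gamma_je+O(t^2).$$

The form $T$ vanishes along this curve, and the orders $t^0$ and $t^1$ give (3.2).

In (3.1), a term with $b\in S$ is $O(t^{|S|-1})$, and a term with $b\notin S$ is $O(t^{|S|+1})$. The order $t^{r-1}$ therefore gives (3.3). ∎

**Lemma 3.** *In the setting of (3.3), suppose $|L|=D$ and put $\kappa_j=k_b\cdot z_j$. Then $T^S(z)=0$ for all $S\ni b$ with $|S|=r$, in each of these cases:*

*(i) $r=1$;*

*(ii) $r\ge3$ and all $\kappa_j\neq0$;*

*(iii) $\kappa_v\ne0$ for some $v\neq b$, and $T^S=0$ for all sets $S$ of size $r$ containing both $b$ and $v$.*

*Proof.* Case (i) is (3.2). For the others, $z$ is a basis of $P$, so $\gamma$ ranges over the hyperplane $\sum_j\kappa_j\gamma_j=0$. Thus

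$$p=\Big(\sum_j\kappa_j\gamma_j\Big)\,q$$

for a polynomial $q$. Since $p$ has degree at most one in each variable, $q$ contains no $\gamma_j$ with $\kappa_j\neq0$.

In case (ii), $q$ must be constant, whereas $p$ is homogeneous of degree at least two. In case (iii), $p$ does not contain $\gamma_v$, whereas every nonzero multiple of $\sum_j\kappa_j\gamma_j$ does. In both cases $p=0$. ∎

Two remarks will accompany each use of this lemma.

**Density.** The regular frames for $L\setminus b$ have finitely many components and do not depend on $k_b$. Suppose that, given the other momenta, $k_b$ is a generic null vector of a nondegenerate subspace $P'\subset P$ with $\dim P'\ge3$. The null cone of $P'$ is irreducible and spans $P'$. So if $z_j$ is never orthogonal to all of $P'$, then $\kappa_j\ne0$ on a dense set of these frames.

**Padding.** Suppose $T^S$ vanishes on all regular frames for $L\setminus b$ in $P$, where $b\in S$. For any gauge invariant linear forms $\varphi_j$ we then have

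$$T^S\prod_{j\in S\setminus b}\varphi_j(\zeta_j)\ \in\ W(L\setminus b;P).\tag{3.4}$$

Nonzero $\varphi_j$ exist when $\dim P\ge3$. If the space in (3.4) is zero, it follows that $T^S=0$.

### 3.3 Removing one leg

Let $b\ne c$ be two legs, and suppose that all legs other than $b$ are gluons. Let $w$ be a unit vector with $w\cdot k_j=0$ for $j\ne c$ and $w\cdot k_c\ne0$.

The *reduced configuration* consists of the legs $L\setminus b$ in the space $w^\perp$. In it, $c$ is a free leg with momentum $k_c'=k_c-(k_c\cdot w)w$.

**Lemma 4.** *If $W=0$ for the reduced configuration, then every $T\in W(L;E)$ vanishes for*

$$\zeta_b=w,\qquad \zeta_c\in k_c^\perp,\qquad \zeta_j\in k_j^\perp\cap w^\perp\quad(j\ne b,c).\tag{3.5}$$

*Proof.* Adjoin $z_b=w$ to a regular frame of the reduced configuration. The result is a frame in $E$.

Under projection to $\Lambda^2w^\perp$, the bivectors of the legs $j\neq b$ become those of the reduced frame, which are independent. The remaining bivector $k_b\wedge w$ is nonzero and projects to zero. So the new frame is regular.

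Hence the restriction of $T$ to $\zeta_b=w$, with all other polarizations in $w^\perp$, lies in the reduced space $W$ and vanishes. Finally,

$$k_c^\perp=(k_c^\perp\cap w^\perp)\oplus\mathbb Ck_c,$$

so gauge invariance removes the restriction on $\zeta_c$. ∎

## 4 Absence of solutions without momentum conservation

**Proposition 1.** *Let $3\le m\le D$. For $m$ generic null lines in $\mathbb C^D$, with one leg free, $W=0$.*

The same then holds when all legs are gluons, since that space is smaller. By Lemma 1 it also holds when the free leg has a generic non-null momentum.

### 4.1 Case of $m=D=3$

Any three distinct null lines in $\mathbb C^3$ are equivalent under $SO(3,\mathbb C)\cong PGL_2(\mathbb C)$. In an orthonormal basis we may therefore take

$$k_1=e_2+ie_3,\qquad k_2=e_3+ie_1,\qquad k_3=e_1+ie_2.\tag{4.1}$$

Direct substitution shows that

$$z_j=e_j\qquad\text{and}\qquad z_j'=e_j+(i-1)k_j\tag{4.2}$$

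are frames. In three dimensions $k_j\wedge z_j$ is dual to a nonzero multiple of $k_j$. The $k_j$ are independent, so both frames are regular.

Up to scale, gluon $j$ has a single gauge invariant linear form $\varphi_j$, which we normalize by $\varphi_j(e_j)=1$. If leg 3 is free, then $T=\varphi_1\varphi_2\,\psi(\zeta_3)$ for a linear form $\psi$. Vanishing on (4.2) forces $\psi(z_3)=\psi(z_3')=0$. These two vectors span $k_3^\perp$, so $T=0$.

### 4.2 Case of $m=D\ge4$

Assume the proposition for $n\ge3$ legs in $\mathbb C^n$. We prove it for $n+1$ legs in $E=\mathbb C^{n+1}$. The first step will be used again in section 5.

**Lemma 5.** *Consider $n+1$ generic null lines in $P=e^\perp$, and a distinguished leg $v$, which may be free. If $T\in W(L;E)$ has $T^\emptyset=0$ and $T^{vj}=0$ for all $j$, then $T=0$.*

*Proof.* Suppose $T\neq0$. Choose $S$ of minimal size $r\geq1$ with $T^S\neq0$, and choose $b\in S$. By the density remark with $P'=P$, all $\kappa_j$ are nonzero on a dense set of the regular frames for $L\setminus b$ in $P$.

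On this set Lemma 3 gives $T^S(z)=0$. We use (i) if $r=1$ and (ii) if $r\ge3$. If $r=2$, then $v\notin S$ and we use (iii).

By continuity $T^S$ vanishes on all these regular frames. Since $W(L\setminus b;P)=0$ by induction, padding gives $T^S=0$, a contradiction. ∎

Now take $n+1$ generic null lines in $E$, with free leg $v$. For each gluon $c$, let $w_c$ be a unit normal to the $n$ momenta other than $k_c$. We apply Lemma 4 with $b=v$ and $w=w_c$.

The reduced configuration is generic. Indeed, any generic configuration of $n-1$ null momenta and one further momentum $k_c'$ in $w^\perp$ arises in this way. One takes $k_v$ generic and null in $w^\perp$, and $k_c=k_c'+\alpha w$ with $\alpha^2=-k_c'^2$. By induction the reduced space is zero, so (3.5) holds for every $c$.

Let the momenta now tend to $n+1$ generic null lines in $P=e^\perp$, and let $T$ belong to a limit space $W_0$. Any $n$ of the limiting momenta span $P$, so $w_c\to\pm e$. The limit of (3.5), with $\zeta_c=e$, gives

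$$T^{vc}=0\qquad\text{for every }c.$$

Equation (3.2) with $b=v$ then shows that $T^\emptyset(\xi,\cdot)\in W(L\setminus v;P)$ for every $\xi\in P\cap k_v^\perp$. That space is zero by induction, so $T^\emptyset=0$.

Lemma 5 gives $T=0$. Thus $W_0=0$, and $W=0$ for generic momenta.

### 4.3 Case of $m<D$

Add $D-m$ gluons with generic null momenta, and multiply $T$ by a nonzero gauge invariant linear form for each of them. Since subsets of regular frames are regular, the product belongs to the space $W$ for $D$ legs. It therefore vanishes, and so does $T$. This completes the proof of Proposition 1.

## 5 Finding a basis when $N\le D$

In this section all legs are gluons. We show that $\dim W\le(N-3)!$ and that $\mathcal B_N$ is independent. As $\mathcal B_N\subset W$, this proves Theorem 1.

### 5.1 Case of $N=D=4$

The momenta span $P=e^\perp\cong\mathbb C^3$. Take the first three null lines as in (4.1), and let $k_4$ be generic. Gauge invariance gives

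$$T^\emptyset=c_0\,\varphi_1\varphi_2\varphi_3\varphi_4,\qquad T^{4j}=c_j\prod_{l\le3,\ l\ne j}\varphi_l ,$$

where $\varphi_4$ spans the gauge invariant linear forms for leg 4 in $P$. By Lemma 5, the numbers $c_0,\dots,c_3$ determine $T$.

Apply (3.2) with $b=4$ to the two frames (4.2), and subtract the results. For all $\xi\in P\cap k_4^\perp$ we obtain

$$c_0\,\varphi_4(\xi)=\xi\cdot\sum_{j=1}^3c_je_j,\qquad \xi\cdot\sum_{j=1}^3c_jk_j=0.\tag{5.1}$$

The second equation says that $\sum_jc_jk_j$ is proportional to $k_4$. This fixes $(c_1,c_2,c_3)$ up to scale, and the first equation then fixes $c_0$. Hence $\dim W\le1$, and $W$ is spanned by the nonzero form $A_{YM}(1,2,3,4)$.

We also need that $c_0\ne0$ when $T\ne0$. Otherwise $\sum_jc_je_j$ would be a nonzero multiple of $k_4$ as well. Then $k_4$ would be an eigenvector of the non-scalar map $e_j\mapsto k_j$, which a generic null vector is not.

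### 5.2 Linear independence of $\mathcal B_N$

The following statement proves Theorem 2(a), and gives a little more for use in section 6.

**Proposition 2.** *Let $N\ge4$ generic conserved momenta span $P\cong\mathbb C^{N-1}$. Restrict all polarizations to $P$, and fix $\zeta_1$ to a generic vector $\xi\in P\cap k_1^\perp$. The elements of $\mathcal B_N$ remain linearly independent.*

*Proof.* For $N=4$ this is the statement $c_0\neq0$ just proved.

For $N\geq5$, put $k_2=\tau q$ and let $\tau\to0$. We take $q$ generic and null in $P$, and let the other momenta tend to generic $(N-1)$-point kinematics in a hyperplane $P'\subset P$. The soft gluon theorem [9] states that, up to a universal constant,

$$\tau A_{YM}(\dots,i,2,j,\dots)\longrightarrow\Big(\frac{\zeta_2\cdot k_i}{q\cdot k_i}-\frac{\zeta_2\cdot k_j}{q\cdot k_j}\Big)A_{YM}(\dots,i,j,\dots).$$

Each ordering in $\mathcal B_{N-1}$ gives $N-3$ orderings in $\mathcal B_N$, by inserting leg 2 somewhere between legs 1 and $N-1$. The corresponding $N-3$ soft factors are independent forms on $P\cap q^\perp$, because $q,k_1,k_3,\dots,k_{N-1}$ is a basis of $P$.

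Restrict the hard polarizations to $P'$, with $\xi$ tending to a generic vector of $P'\cap k_1^\perp$. The lower-point amplitudes are then independent by induction. So the $(N-3)!$ limits are independent, and independence persists for generic data. ∎

### 5.3 Case of $N=D\ge5$

We use induction on $N$. The momenta span $P=e^\perp$. Single out a leg $v$ and put $H=L\setminus v$. For generic momenta, (3.2) and Proposition 1 give $T^v\in W(H;P)=0$.

Choose a unit vector $u\in P$ and put $P'=P\cap u^\perp$. Let the lines of $H$ tend to generic null lines in $P'$, while $k_v$ tends to a generic null line in $P$. This is the soft limit of leg $v$.

In the limit, the lines of $H$ define generic $(N-1)$-point kinematics in the $(N-1)$-dimensional space $P$. By induction, $W(H;P)$ is now spanned by $\mathcal B_{N-1}$. Let $T$ belong to a limit space $W_0$. It inherits the condition $T^v=0$.

**Step 1: $T^b=T^{bv}=0$ for all $b\in H$.** We apply Lemma 4 with $c=v$ and

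$$w=e\cos\theta+u\sin\theta .$$

The reduced configuration lives in $w^\perp=P'\oplus\mathbb Cw'$, where $w'=u\cos\theta-e\sin\theta$. It consists of $N-2$ generic null lines spanning $P'$, and the free momentum

$$k_v'=k_v^{P'}+(k_v\cdot u)\cos\theta\;w'.$$

For generic $k_v$ and $\theta$ this is a generic vector of $w^\perp$. Proposition 1 applies, and (3.5) holds. Letting $\theta\to0$ proves the claim.

**Step 2: $T^\emptyset$ lies in a space of dimension $(N-3)!$.** By Step 1 and (3.2) with $b=v$, we have $T^\emptyset(\xi,\cdot)\in W(H;P)$ for every $\xi\in P\cap k_v^\perp$. The form $T^\emptyset$ is also gauge invariant in $\xi$. Therefore

$$T^\emptyset\in W(H;P)\otimes\big((P\cap k_v^\perp)/\mathbb Ck_v\big)^*.$$

The two factors have dimensions $(N-4)!$ and $N-3$.

**Step 3: $T^\emptyset$ determines $T$.** Suppose $T^\emptyset=0$ and $T\ne0$, and let $r$ be the minimal size of a set $S$ with $T^S\neq0$. By the above, $r\ge2$.

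First consider sets of size $r$ that contain $v$. For $r=2$ their coefficients vanish by Step 1. For $r\ge3$ we use Lemma 3(ii) with $b=v$. The density remark applies because $k_v$ is generic in $P$. Thus every product (3.4) belongs to $W(H;P)$.

Such a product is a combination of Yang–Mills amplitudes with momenta in $P'$, so it is even under the reflection $u\to-u$. However, for any $j\in S\setminus v$ we may choose $\varphi_j$ to be odd, namely $u\cdot\zeta_j$. Since $\dim P'\ge3$, we may also choose it to be even and nonzero. With the other factors fixed, both products can be even only if $T^S=0$.

Now let $|S|=r$ with $v\notin S$, and choose $b\in S$. Given the other momenta, $k_b$ is a generic null vector of $P'$. In a frame in $P$, the vector $z_v$ cannot be orthogonal to $P'$, since $u\cdot k_v\ne0$. Hence $\kappa_v\neq0$ on a dense set of regular frames for $L\setminus b$, and Lemma 3(iii) applies.

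Up to a rotation, the legs $L\setminus b$ carry $N-1$ generic null lines in $P$. Proposition 1 and padding give $T^S=0$. This contradicts the choice of $r$.

Steps 2 and 3 show that $\dim W_0\le(N-3)!$. The same bound holds for $W$ at generic momenta, which completes the induction.

### 5.4 Case of $N<D$

Fix $N$ and use induction on $D$, starting from $D=N$. Let $P_0$ be the span of the momenta. Choose a unit vector $e\perp P_0$ and put $P=e^\perp$, so that $\dim P\ge N$.

For $T\in W(L;E)$ we have $T^\emptyset\in W(L;P)$, which is spanned by $\mathcal B_N$. After subtracting the same combination of amplitudes from $T$, we may assume $T^\emptyset=0$.

Suppose $T\neq0$. Choose $S$ of minimal size with $T^S\ne0$, and choose $b\in S$. Let $z$ be a regular frame for $L\setminus b$ in $P$. If $k_b\notin\operatorname{span}(z)$, the $\gamma_j$ in (3.3) are unconstrained, and so $T^S(z)=0$.

Such frames are dense. To see this, take a regular frame contained in $P_0$ and a nonzero vector $e'\in P\cap P_0^\perp$. The variation $\delta z_j=e'$ of a single $z_j$ is tangent to the regular frames. Every component therefore contains a frame whose span differs from $P_0$. Both spaces have dimension $N-1$, so this span misses the generic null vector $k_b$ of $P_0$.

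Thus $T^S$ vanishes on all regular frames for $L\setminus b$ in $P$. Proposition 1 and padding give $T^S=0$, a contradiction. This completes the proof of Theorem 1.

## 6 Additional solutions for larger $N$

### 6.1 Case of $N=D+2$

At this multiplicity a proper subset of the momenta can be rescaled so as to be conserved. For $a=1,2$, the $D+1$ momenta other than $k_a$ satisfy a relation

$$\sum_{j\ne a}\alpha_jk_j=0,\qquad\alpha_j\ne0.$$

The vectors $\alpha_jk_j$ form generic $(N-1)$-point kinematics. Let $Y_a$ be the span of the Yang–Mills amplitudes evaluated on them. By Proposition 2, $\dim Y_a=(N-4)!$.

Let $U_a$ be spanned by the products $A\,\varphi(\zeta_a)$, where $A\in Y_a$ and $\varphi$ is a gauge invariant linear form. These products are gauge invariant and have the form (2.1). There are $D-2=N-4$ independent choices of $\varphi$, so

$$U_a\subset\mathcal V_N^{(D)},\qquad\dim U_a=(N-4)\,(N-4)!.$$

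Now set $\zeta_1=\xi$, with $\xi$ generic. This operation is injective on $U_2$ by Proposition 2, and it maps $U_1$ into $Y_1$. Hence $\dim(U_1\cap U_2)\le(N-4)!$, and

$$\dim\mathcal V_N^{(D)}\ \ge\ \dim(U_1+U_2)\ \ge\ (2N-9)\,(N-4)!.$$

This exceeds $(N-3)!$ for $N>6$, which proves Theorem 2(b).

These solutions require no Levi-Civita tensor. The ratios of the $\alpha_j$ are rational in the Mandelstam variables, and the forms $\varphi$ are spanned by

$$(k_a\cdot k_i)(\zeta_a\cdot k_j)-(k_a\cdot k_j)(\zeta_a\cdot k_i).$$

### 6.2 Case of $D=4$

In the appendix we prove that $\dim\mathcal V_5^{(4)}\ge19$. The space depends only on the null lines, so we may multiply a five-point solution by gauge invariant linear forms for any further legs. This gives

$$\dim\mathcal V_N^{(4)}\ge19\cdot2^{N-5}.$$

For $N=5,6,7,8$ these bounds are $19,38,76,152$, which exceed $(N-3)!=2,6,24,120$. So $\mathcal B_N$ does not span.

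For $N\ge9$ we have $(N-3)!>2^N$, and $2^N$ is the dimension of the space of all gauge invariant forms. So $\mathcal B_N$ is dependent. This proves Theorem 2(c).

## 7 Consequence for the $N$-point disk amplitude

The Ramond–Neveu–Schwarz integral for $N$ gauge bosons is gauge invariant and has no $(\zeta\cdot k)^N$ terms [3, 4]. It is a polynomial in $\zeta_i\cdot\zeta_j$ and $\zeta_i\cdot k_j$. Its coefficients are meromorphic in the Mandelstam variables and do not depend on $D$.

We may therefore apply Theorem 1 with $D\ge2N-1$. This gives an expansion of the form (1.1) for every $N\ge4$, as an identity between polynomials in independent scalar products. The $F^\sigma$ are meromorphic by Cramer's rule, and the identity can be specialized to ten dimensions. The same choice of $D$ proves the dimension-independent gluon conjecture of [3, 5].

Formula (1.1) itself is due to [1], and we do not rederive the integrals $F^\sigma$. For $N\le11$, Theorem 2(a) shows that the ten-dimensional amplitude determines them uniquely.

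Theorem 1 adds a statement intrinsic to ten dimensions. For $4\le N\le10$, any gauge invariant amplitude of the form (2.1) has such an expansion, even if its gauge invariance relies on Gram identities. It has no parity-odd part, because the elements of $\mathcal B_N$ are even under reflections that fix the momenta. At $N=12$, the two ten-dimensional conditions no longer force the expansion.

## 8 Summary and conclusions

The table shows when gauge invariance and the absence of $(\zeta\cdot k)^N$ terms single out the Yang–Mills basis, at generic kinematics.

| Range | $\dim\mathcal V_N^{(D)}$ | Is $\mathcal B_N$ a basis? |
|---|---|---|
| $4\le N\le D$ | $(N-3)!$ | Yes |
| $D=4$, $N\ge5$ | at least $19\cdot2^{N-5}$ | No |
| $D\ge5$, $N=D+1$ | at least $(N-3)!$ | Independent; spanning is open |
| $D\ge5$, $N=D+2$ | at least $(2N-9)(N-4)!$ | No |

In four dimensions the bound $N\le D$ is exact. In higher dimensions the first failure occurs at $N=D+1$ or $N=D+2$. We have not decided between these two values: orthonormal frames do not exist for $N>D$, so the method of section 5 does not apply. We have also not computed the exact dimension beyond the first failure.

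## Appendix. Five gluons in four dimensions

Write $k_j=\lambda_j\tilde\lambda_j$ and $\zeta_j=\lambda_j\tilde\mu_j+\mu_j\tilde\lambda_j$. The gauge invariant linear forms for leg $j$ are spanned by

$$f_j=[\tilde\mu_j\tilde\lambda_j],\qquad g_j=\langle\mu_j\lambda_j\rangle .$$

Let $K$ be the 20-dimensional space spanned by the five-leg monomials with at least two $f$'s and at least two $g$'s. Up to nonzero factors,

$$f_if_j=[i|\zeta_i\zeta_j|j],\qquad g_lg_m=\langle l|\zeta_l\zeta_m|m\rangle.$$

We use the right-hand sides to extend each monomial to arbitrary vectors in $E$. Vectors in a totally null plane share either their undotted or their dotted spinor. Each extended monomial therefore vanishes when all five polarizations lie in such a plane.

By linear duality, a form can be written as in (2.1) exactly when it pairs to zero with every traceless tensor $\theta\in\bigotimes_jk_j^\perp$. We show that these tensors impose at most one condition on $K$.

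We use the following facts about traceless tensors [10].

- Only Young diagrams with at most $D$ boxes in their first two columns occur. For $D=4$ and rank five, they are $(5)$, $(4,1)$, $(3,2)$ and $(3,1,1)$.
- The components with at most two rows are spanned by products of vectors from a common totally null plane.
- The component $(3,1,1)$ is a sum of copies of the $SO(4)$ representation $(\tfrac32,\tfrac32)$.

It follows that the pairing of $\theta$ with $K$ depends only on its $(3,1,1)$ component $\theta''$.

For each pair of legs $\{d,h\}$, contract the other three indices of $\theta$ with the Levi-Civita tensor, obtaining a rank-three tensor $\theta_{dh}$. This operation kills the components with at most two rows, and the ten tensors $\theta_{dh}$ together determine $\theta''$.

Each $\theta_{dh}$ lies in the $(\tfrac32,\tfrac32)$ part of $E^{\otimes3}$, so it is symmetric and traceless. It is also annihilated by $k_d$ and $k_h$. The plane orthogonal to these two momenta is spanned by the null vectors $\lambda_d\tilde\lambda_h$ and $\lambda_h\tilde\lambda_d$. Therefore

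$$\theta_{dh}=a_{dh}\,(\lambda_d\tilde\lambda_h)^{\otimes3}+a_{hd}\,(\lambda_h\tilde\lambda_d)^{\otimes3}.$$

No allowed diagram has four rows, so antisymmetrizing $\theta$ over four indices gives zero. The Schouten identity then yields, for each fixed $h$,

$$\sum_{d\neq h}\pm\,\theta_{dh}=0.\tag{A.1}$$

Eight cubes occur in (A.1). Four of them form a basis of $\mathrm{Sym}^3\mathbb C^2\otimes\tilde\lambda_h^3$, and the other four form a basis of $\lambda_h^3\otimes\mathrm{Sym}^3\mathbb C^2$. These two spaces meet only in the line through $\lambda_h^3\tilde\lambda_h^3$, so the eight cubes satisfy exactly one linear relation. All its coefficients are nonzero, because the cubes of any four pairwise non-proportional spinors are independent.

Consequently, if one of the eight coefficients in (A.1) vanishes, all eight do. Suppose $a_{12}=0$. Taking $h=2$ gives $a_{d2}=a_{2d}=0$ for all $d$. Taking each other value of $h$ in turn then gives $a_{dh}=0$ for all pairs, so $\theta''=0$.

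The possible $\theta''$ thus span a space of dimension at most one. At least a 19-dimensional subspace of $K$ lies in $\mathcal V_5^{(4)}$. ∎
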